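\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Permanent non-Gaussian normal diffusion of energy in a disordered anharmonic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of disordered lattices have shown energy spreading with a linear mean squared displacement (MSD) and a non-Gaussian probability distribution function (PDF). Here we prove that this behavior can last forever. We study a pinned random-mass chain in which a fraction $\theta$ of the bonds is anharmonic, with any strength, and the particles on these bonds undergo velocity flips, at any positive rate. For $1/16<\theta\le0.3$ the MSD stays between two multiples of the time, while the time-averaged central peak exceeds the Gaussian height by a factor that diverges as a power of time. For the kinetic energy we obtain the exact decay exponent and a sharp transition in $\theta$. For $\theta\le1/6$ the anomalous peak is also proved without noise. The mechanism is that weakly localized modes carry heat across the same regions in which strongly localized modes stay trapped.
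\end{abstract}

\maketitle

Tracers in many soft materials have a linear MSD together with a non-Gaussian PDF~\cite{Granick}. The usual explanations invoke a distributed or a fluctuating diffusivity. In the latter case the Gaussian shape returns once the diffusivity has decorrelated~\cite{Slater,Chechkin}. For particles in static random environments a narrow central peak can survive at long times~\cite{Luo,Sokolov}. Wang, Zhang and Zhao~\cite{WZZ} found the phenomenon in the diffusion of energy. They simulated the disordered anharmonic chain of Ref.~\cite{DL}, observed a sharply peaked profile at times of order $10^3$, and attributed it to slowly relaxing localized modes. They also suggested that in a lattice it need not be a transient.

Can a lattice diffuse energy normally and yet keep a non-Gaussian peak at all times? In this paper we prove that it can. We take a ring of $N$ particles with $H=\sum_xh_x$ and
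\begin{equation}
h_x=\frac{p_x^2}{2m_x}+\frac{q_x^2}{2}+V_x(q_x-q_{x-1}),\qquad V_x(r)=\frac{r^2}{2}+\frac{\nu_xr^4}{4}.
\end{equation}
The masses are independent and uniform in $(0.8,1.2)$. The masses and the pinning are those of Ref.~\cite{WZZ}, but we make two changes. First, the $\nu_x$ are independent, equal to a fixed $\nu>0$ with probability $\theta\in(0,1)$ and zero otherwise. A site is \emph{active} if it touches an anharmonic bond and \emph{passive} if not. Second, each active momentum changes sign at independent Poisson times of rate $\gamma\ge0$. The flips leave every $h_x$ unchanged, so all transport is due to the forces.

For a related Hamiltonian chain with sufficiently sparse anharmonicity, De Roeck, Huveneers and Olla proved subdiffusion~\cite{DHO}. Conductivity bounds are known when flips act on all sites~\cite{BO,BH}. In Anderson chains with sparse dephasing, a transition from subdiffusion to diffusion has been found numerically~\cite{Taylor,Turkeshi}. In the standard rare-region picture~\cite{Gopal}, insulating regions add a term $t^{-1/z}$ to the autocorrelation and make transport subdiffusive when $z>1$. In the diffusive phase this term is therefore hidden under the Gaussian $t^{-1/2}$. We show that in our lattice it can dominate. A related separation of local relaxation from transport has been described for ballistic, random integrable chains~\cite{AGV}. We know of no earlier proof of permanent non-Gaussian normal diffusion in an oscillator lattice.

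We first fix the observables. Brackets denote the canonical equilibrium average, including the flips, and $\E$ denotes the disorder average. The temperature is set to one by rescaling $\nu$. With $\Delta h_x=h_x-\langle h_x\rangle$, the role of the PDF is played, as in Ref.~\cite{WZZ}, by
\begin{equation}
\rho(x,t)=\chi^{-1}\E\langle\Delta h_x(t)\Delta h_0(0)\rangle,\qquad \chi=N^{-1}\E\,\mathrm{Var}H,
\end{equation}
which sums to one. Its spreading at wave number $k\in(2\pi/N)\mathbb{Z}$, $k>0$, is measured by
\begin{equation}
\sigma_k^2(t)=\sum_x\frac{2(1-\cos kx)}{k^2}\,[\rho(x,t)-\rho(x,0)].
\end{equation}
For $k=2\pi/N$ the weight is the squared chord distance on the ring, and $\sigma_k^2$ is the growth of the MSD. The peak height at time scale $T$ is
\begin{equation}
\bar\rho(T)=\frac1T\int_0^\infty e^{-t/T}\rho(0,t)\,dt .
\end{equation}
We write $\bar\rho_{\rm kin}$ for the same quantity with $h_0$ replaced by the kinetic energy. Gaussian normal diffusion would give $\bar\rho\sim T^{-1/2}$.

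A harmonic wave of squared frequency $E$ obeys
\begin{equation}
\phi(x+1)+\phi(x-1)=(3-Em_x)\phi(x),\label{rec}
\end{equation}
and the spectrum lies in $I=[5/6,25/4]$. Let $M_n(E)$ be the $2\times2$ transfer matrix of Eq.~(\ref{rec}) over $n$ sites. We define $\Lambda$ and an exponent $\alpha$ by
\begin{equation}
\Lambda(s)=\lim_{n\to\infty}\Big[\max_{E\in I}\E\|M_n(E)\|^s\Big]^{1/n},\qquad(1-\theta)\Lambda(\alpha)=1.\label{alpha}
\end{equation}
The second relation has the form of Kesten's condition for power-law tails~\cite{Kesten}. Below, $c$ and $C$ are positive constants independent of $N$, $k$, $t$ and $T$. Our results are the following.

(i) \emph{If $\gamma>0$ and $\theta>1/16$, then for all large $N$,}
\begin{equation}
ct\le\sigma_k^2(t)\le Ct\qquad\text{for }\ C\le t\le c/k^2.
\end{equation}
\emph{In particular, the MSD is of order $t$ up to times of order $N^2$.}

(ii) \emph{For every $s>\alpha$, all large $T$ and all $N\ge T$,}
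\begin{equation}
\bar\rho(T)\ge cT^{-s}\quad(\gamma>0),\qquad\bar\rho(T)\ge cT^{-2s}\quad(\gamma=0).
\end{equation}

(iii) \emph{If $\gamma>0$ and $\theta>1/16$, then as $T\to\infty$, uniformly in $N\ge T$,}
\begin{equation}
\bar\rho_{\rm kin}(T)=T^{-\min(\alpha,1/2)+o(1)}.
\end{equation}

To see that (i) and an anomalous peak hold together, we estimate $\alpha$. By submultiplicativity the limit in Eq.~(\ref{alpha}) exists and equals the infimum over $n$. The function $\ln\Lambda$ is convex, and $\Lambda(s)\le5^s$ because $\|M_1\|<5$. At $E=25/4$, the solution with $\phi(0)=0$ satisfies $|\phi(x+1)|\ge(Em_x-4)|\phi(x)|$ by induction. The factors $Em_x-4$ are uniform in $(1,3.5)$, and their mean logarithm is $1.4\ln3.5-1>3/4$. Jensen's inequality gives $\Lambda(s)\ge e^{3s/4}$. Hence $\alpha$ exists, is unique, and obeys
\begin{equation}
0<\alpha\le\frac43\ln\frac1{1-\theta}.
\end{equation}
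Moreover, $\alpha<1/2$ exactly when $\theta<\theta_c=1-1/\Lambda(1/2)$, and $0.31<\theta_c<0.56$. For $\gamma>0$ and $1/16<\theta<\theta_c$, the diffusion is thus normal while $T^{1/2}\bar\rho(T)$ diverges. At $\theta=0.1$ it grows at least as $T^{0.35}$. For $\theta\le1/6$ we have $2\alpha<1/2$, so the divergence also holds for the purely Hamiltonian dynamics.

The proofs use two standard variational bounds~\cite{KLO}, which we derive in the form needed. The generator is $A+S$. The Liouville operator $A$ is antisymmetric for $\langle f,g\rangle=\langle f^*g\rangle$, and a dot denotes its action. The flip generator $S$ is symmetric and nonpositive. Set $\lambda=1/T$ and $\|f\|_\pm^2=\langle f,(\lambda-S)^{\pm1}f\rangle$. With $u=(\lambda-A-S)^{-1}g$, define the quadratic form
\begin{equation}
\kappa(g)=\int_0^\infty e^{-\lambda t}\,\mathrm{Re}\langle g^*(0)g(t)\rangle dt=\mathrm{Re}\langle g,u\rangle=\|u\|_+^2\ge0 .
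\end{equation}
Since $\langle f,g\rangle=\langle(\lambda-S+A)f,u\rangle$, the Schwarz inequality yields
\begin{align}
|\langle f,g\rangle|^2&\le\kappa(g)\left(\|f\|_+^2+\|Af\|_-^2\right),\label{low}\\
\kappa(g)&\le2\|f\|_+^2+2\|g-Af\|_-^2\qquad\text{if }\langle f,g\rangle=0.\label{up}
\end{align}
These hold for fixed disorder, and also when the inner product includes $\E$. Let $\Pi$ average over the signs of the active momenta. For $\gamma>0$ we have $-S\ge2\gamma(1-\Pi)$, so
\begin{equation}
\|g\|_-^2\le\frac{\|\Pi g\|^2}{\lambda}+\frac{\|(1-\Pi)g\|^2}{2\gamma}.\label{gap}
\end{equation}

We also need a few static facts. Put $v_x=p_x/\sqrt{m_x}$ and $F_x=\dot p_x$. The potential energy is even and its Hessian is at least the identity. The Brascamp--Lieb inequalities~\cite{BL} then bound all moments of $q_x$ uniformly and give $\mathrm{Var}f\le\langle|\nabla_qf|^2+|\nabla_vf|^2\rangle$. Consequently
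\begin{equation}
\Big\|\sum_x\zeta_x\Delta h_x\Big\|^2\le C\sum_x|\zeta_x|^2,\qquad \tfrac12\le\chi\le C.\label{static}
\end{equation}
The matrix $\langle F_xF_y\rangle=\langle\partial_{q_x}\partial_{q_y}H\rangle$ is tridiagonal and bounded. Realizations with more than $N/10$ consecutive harmonic bonds have probability at most $N(1-\theta)^{N/10}$. They contribute an exponentially small amount to $\sigma_k^2$, $\bar\rho$ and $\bar\rho_{\rm kin}$, and we discard them.

We now show how energy is passed between consecutive active sites $a<b$. We call $[a,b]$ a link, and construct a function $f_a$ with
\begin{equation}
\Pi Af_a=v_a^2-v_b^2.\label{flow}
\end{equation}
It will be odd under reversal of all momenta and involve only the momenta in $[a,b]$. The function $Af_a$ will involve only those in $[a-1,b+1]$. The cost of the link is $R_a=\|f_a\|^2+\|Af_a\|^2$, with $R_a=0$ at passive sites.

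Suppose first that the link is an anharmonic bond. Let $Z(r)=1/(1+3\nu r^2)$, evaluated at $r=q_b-q_a$. Since $\partial F_b/\partial q_a=\partial F_a/\partial q_b=1/Z$, differentiation gives
\begin{align*}
\Pi A\,[Z(p_aF_b-p_bF_a)]&=v_a^2-v_b^2-Z'(v_a^2F_b+v_b^2F_a),\\
\Pi A\,[Z'(v_a^2p_b+v_b^2p_a)]&=Z'(v_a^2F_b+v_b^2F_a).
\end{align*}
We take for $f_a$ the sum of the two bracketed functions. Then Eq.~(\ref{flow}) holds, and $R_a\le C$ because $Z$, $Z'$ and $Z''$ are bounded.

Otherwise the link is a maximal run of harmonic bonds, and $a-1$ and $b+1$ are also active. Let $K$ be the symmetric tridiagonal matrix on $[a,b]$ with $K_{xx}=3/m_x$ and $K_{x,x+1}=-1/\sqrt{m_xm_{x+1}}$. On the link, $\ddot v=-Kv+\epsilon$, where $\epsilon$ vanishes at passive sites. The term $\epsilon_a$ is linear in $v_{a-1},v_a$, and $\epsilon_b$ is linear in $v_b,v_{b+1}$, with coefficients polynomial in $q$. For any real antisymmetric matrix $B$, the function $f_B=\sum B_{xy}v_x\dot v_y$ satisfies
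\begin{equation}
Af_B=\frac12v^{\top}[K,B]v+\sum_{y=a,b}\epsilon_y\sum_xB_{xy}v_x.\label{fB}
\end{equation}
The products of forces, including the anharmonic ones, have cancelled by antisymmetry. As $B_{aa}=B_{bb}=0$, each term of the last sum is odd in an active momentum and is removed by $\Pi$. The static bounds give $\|f_B\|^2+\|Af_B\|^2\le C\sum B_{xy}^2$.

Take two solutions of Eq.~(\ref{rec}) with unit Wronskian, and set $\psi(x,y)=\phi_1(x)\phi_2(y)-\phi_2(x)\phi_1(y)$, so that $\psi(x,x+1)=1$. Choose $B_{xy}=\sqrt{m_xm_y}\,\psi(x,y)$. Then $[K,B]_{xy}=0$ when $x$ and $y$ are both passive, and $[K,B]_{aa}=-[K,B]_{bb}=2$. This proves Eq.~(\ref{flow}) for any $E$.

We choose the weakly localized value $E=5/3$, for which $3-Em=\frac43-\frac53(m-1)$. The form
\[
\phi(y)^2+\phi(y-1)^2-\tfrac43\phi(y)\phi(y-1)\ \ge\ \tfrac59\phi(y)^2
\]
is conserved by a step with $m_y=1$. Since $\mathrm{Var}\,m=1/75$, a random step raises it on average by $\phi(y)^2/27$, which is at most $1/15$ of its value. Thus $\E\psi(x,x+n)^2\le\frac95(16/15)^n$. A run of $n$ harmonic bonds starts at a given site with probability at most $(1-\theta)^n$, so
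\begin{equation}
\E R_a\le C+C\sum_nn^2\left[\tfrac{16}{15}(1-\theta)\right]^n<\infty\qquad\text{for }\theta>1/16.\label{cost}
\end{equation}

The functions $f_a$, $Sf_a$ and $(1-\Pi)Af_a$ vanish on averaging over the signs of the momenta in $[a-1,b+1]$. Those belonging to two links are therefore orthogonal if the enlarged intervals are disjoint. Each such interval meets at most six others, and $\|Sf_a\|\le4\gamma\|f_a\|$. For $f=\sum_a\zeta_af_a$ and $\lambda\le1$ we obtain
\begin{equation}
\|f\|_+^2+\|(1-\Pi)Af\|_-^2\le C\sum_a|\zeta_a|^2R_a,\qquad
\Pi Af=\sum_a(\zeta_a-\zeta_{a'})(v_a^2-1),\label{sum}
\end{equation}
where $a'$ is the active site preceding $a$.

Normal diffusion follows from these trial functions. The continuity equation is $\dot h_x=j_{x-1}-j_x$, with $j_x=-\dot q_xV_{x+1}'(q_{x+1}-q_x)$. We weight the energy link by link:
\begin{equation}
G=\sum_{[a,b]}\zeta_a\sum_{a<x\le b}\Delta h_x,\qquad AG=\sum_a(\zeta_a-\zeta_{a'})j_a.\label{G}
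\end{equation}
The $j_a$ are mutually orthogonal, $\Pi AG=0$, and $SG=0$. Take $\zeta_a=e^{ika}$ and include $\E$ in the inner product. Put
\[
J=\frac{AG}{k\sqrt N},\qquad W(t)=\Big\|\int_0^tJ(t')dt'\Big\|^2=\frac{\|G(t)-G(0)\|^2}{k^2N}.
\]
Link lengths have exponential tails, so Eq.~(\ref{static}) gives $\|G-\sum_xe^{ikx}\Delta h_x\|^2\le Ck^2N$. Hence
\begin{equation}
\Big|\sqrt{W(t)}-\sqrt{\chi\sigma_k^2(t)}\Big|\le C.\label{comp}
\end{equation}

Equations~(\ref{up}) and (\ref{gap}) with $f=0$ give $\kappa(J)\le C$ for all $\lambda$. For the opposite bound take $f=N^{-1/2}\sum_a\zeta_af_a$. By Eqs.~(\ref{gap}), (\ref{cost}) and (\ref{sum}), $\|f\|_+^2+\|Af\|_-^2\le C(1+k^2/\lambda)$. Since $\langle(v_a^2-1)\Delta h_x\rangle=\delta_{ax}$,
\[
\langle f,J\rangle=-\frac{\langle\Pi Af,G\rangle}{k\sqrt N}=\frac1{kN}\,\E\sum_a\big(1-e^{-ik(a-a')}\big).
\]
The lengths $a-a'$ add up to $N$, so the imaginary part exceeds $1/2$ for small $k$ and large $N$. Equation~(\ref{low}) now gives $\kappa(J)\ge c_1>0$ for $k^2\le\lambda\le1$.

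To pass to real time, let $\mu$ be the spectral measure of the stationary process $J(t)$. Then $\kappa(J)=\int\lambda(\lambda^2+\omega^2)^{-1}d\mu$ and
\[
W(t)\le\int\min(t^2,4/\omega^2)\,d\mu\le5t\,\kappa(J)\big|_{\lambda=1/t}\le C_1t.
\]
The function $\sqrt W$ is subadditive, so $W(t')\le2(t'/t)^2W(t)+2C_1t$ for all $t'$. Therefore
\[
c_1\le\kappa(J)=\frac{\lambda^2}2\int_0^\infty e^{-\lambda t'}W(t')dt'\le\frac{2W(t)}{\lambda t^2}+C_1\lambda t.
\]
The choice $\lambda=c_1/(2C_1t)$ is allowed for $C\le t\le c/k^2$ and gives $W(t)\ge c_1^2t/(8C_1)$. With Eq.~(\ref{comp}) this proves (i).

We turn to the peak. We bound it by an almost conserved mode energy, in the spirit of Mazur's inequality~\cite{Mazur}; mode energies of harmonic regions were used to bound currents in Refs.~\cite{BH,DHO}. On a harmonic link, let $\phi$ solve Eq.~(\ref{rec}) at the passive sites, with $\phi(a)=\phi(b)=0$ and $\sum m_x\phi(x)^2=1$. Its leakage is $\Gamma=\phi(a+1)^2+\phi(b-1)^2$. Set $P=\sum\phi(x)p_x$ and $Q=(P^2+\dot P^2/E)/2-1$. Then $SQ=0$, and the equations of motion give
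\begin{equation}
AQ=E^{-1}\dot P\,[\phi(a+1)\dot q_a+\phi(b-1)\dot q_b].
\end{equation}
Thus $\|AQ\|_-^2\le C\Gamma$ for $\gamma>0$, and $\|AQ\|_-^2\le C\Gamma/\lambda$ for $\gamma=0$.

In equilibrium, the passive positions are linear functions of $q_a,q_b$ plus an independent centered Gaussian vector. The variable $\dot P$ is linear in that vector alone and has variance $E$. Hence $\langle Q\rangle=0$ and $\|Q\|=1$. By Wick's rule, $\dot P^2$ has nonnegative covariance with the square of any linear function of the positions in $[a,b]$. At a passive site, therefore, $\langle Q\,\Delta h_x\rangle\ge m_x\phi(x)^2/2$, the right side being the kinetic contribution. Some site has $m_x\phi(x)^2\ge1/(b-a)$. At that site Eq.~(\ref{low}) gives
\begin{equation}
\lambda\kappa(\Delta h_x)\ge\frac{c}{(b-a)^2}\quad\text{if}\quad
\Gamma\le\begin{cases}\lambda,&\gamma>0,\\ \lambda^2,&\gamma=0.\end{cases}\label{trap}
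\end{equation}
The same holds for the kinetic energy.

Next we count the traps. Fix $s>\alpha$. We claim that, for small $\varepsilon$, a given site starts a link of length $O(|\ln\varepsilon|)$ carrying a mode with $\Gamma\le\varepsilon$ with probability at least $c\varepsilon^s$. We build the link from two arms, along which waves grow inward, and a core, which supplies the eigenfrequency.

For each $n$ there is an $E_0\in I$ with $\E\|M_n(E_0)\|^s\ge\Lambda(s)^n$. Since $1\le\|M_n\|\le5^n$, there is a level $L$ such that
\begin{equation}
\pi_n:=\mathrm{Prob}\big(\|M_n(E_0)\|\ge L\big)\ge c\,n^{-1}\Lambda(s)^nL^{-s}.\label{level}
\end{equation}
In particular $L\to\infty$ with $n$. As $\det M_n=1$, we can write $M_n(E_0)=\|M_n(E_0)\|\,w'e^{\top}$ up to a matrix of norm at most one, with unit vectors $e$ and $w'$.

Two extra sites suffice to align successive blocks. With $t_i=3-Em_i$,
\[
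M_2=\begin{pmatrix}t_1t_2-1&-t_2\\ t_1&-1\end{pmatrix},
\]
and these matrices span all $2\times2$ matrices. For unit vectors $e,w$, the quantity $e^{\top}M_2w$ is thus a nonzero polynomial in the two masses. By compactness there is a $c_0>0$ such that $|e^{\top}M_2w|\ge c_0$ with probability at least $1/2$, for all $e$, $w$ and $E\in I$.

A cell consists of two sites followed by a block of $n$ sites. We call it good if, at $E_0$, the block has $\|M_n\|\ge L$ and $|e^{\top}M_2w|\ge c_0$. Here $w$ is the vector $w'$ of the preceding cell, or $(1,0)$ for the first cell. Given the preceding cells, a cell is good with probability at least $\pi_n/2$. Put $Y=c_0L/4$. Because $(1-\theta)\Lambda(s)>1$, Eq.~(\ref{level}) gives, for large $n$,
\begin{equation}
(1-\theta)^{n+2}\pi_n/2\ge Y^{-s}.\label{cell}
\end{equation}
Fix such an $n$, and choose $\delta>0$ so that every cell matrix changes by at most one in norm for $|E-E_0|\le\delta$. Recall that $\|M_2\|\le25$. For these $E$, a good cell maps any unit vector within $c_0/50$ of $\pm w$ to a multiple of $w'$ of length at least $c_0L/2$, plus an error of norm at most $26$. If $n$ was taken large enough, the image has length at least $Y>1$ and direction within $c_0/50$ of $\pm w'$. By induction, an arm of $l$ good cells amplifies $(1,0)$ by at least $Y^l$, for all these $E$ at once.

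For the core, choose $m_*\in(0.8,1.2)$ whose band $(1/m_*,5/m_*)$ contains a point $E_1$ within $\delta/2$ of $E_0$. Take a fixed, long stretch of masses close to $m_*$, an event of positive probability. A plane wave of squared frequency $E_1$, truncated to this stretch, is an approximate eigenvector of the passive block of $K$ with relative error below $\delta/2$. Any link containing the core therefore has a mode with $|E-E_0|\le\delta$.

Now place the core between an arm of $l$ good cells and a mirror-oriented arm of $l$ good cells. The mode vanishes at $a$ and $b$, grows inward by $Y^l$ along both arms, and is normalized. Hence $\Gamma\le8Y^{-2l}$. By Eq.~(\ref{cell}), the whole link, including its pattern of bonds, has probability at least $cY^{-2ls}$. This proves the claim.

By translation invariance, $\chi\bar\rho(T)=N^{-1}\E\sum_x\lambda\kappa(\Delta h_x)$, and all terms are nonnegative. We keep one site in each trap and use Eq.~(\ref{trap}). This gives $\bar\rho\ge cT^{-s}/\ln^2T$ for $\gamma>0$ and $\bar\rho\ge cT^{-2s}/\ln^2T$ for $\gamma=0$. Since $s>\alpha$ is arbitrary, the logarithms can be dropped. This proves (ii), and the same bounds for $\bar\rho_{\rm kin}$.

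To establish the exact exponent (iii), note that $\bar\rho_{\rm kin}=\E\,\lambda\kappa(v_0^2-1)/(4\chi)$. We first treat the diffusive contribution, with the weights $\zeta_a=\max(0,1-|a|/\sqrt T)$. For the function $G$ of Eq.~(\ref{G}),
\[
\E\langle G,v_0^2-1\rangle\to1,\qquad\E\big(\|G\|_+^2+\|AG\|_-^2\big)\le CT^{-1/2}.
\]
So Eq.~(\ref{low}) gives $\bar\rho_{\rm kin}\ge cT^{-1/2}$, which completes the lower bound in (iii).

For the upper bound, let $[a,b]$ be the link with $a\le0<b$. Take $f=\sum_{d\ge b}\zeta_df_d$, summed over active $d$. Then
\[
\Pi(v_b^2-1-Af)=(1-\zeta_b)(v_b^2-1)+\sum_{d>b}(\zeta_{d'}-\zeta_d)(v_d^2-1).
\]
Each coefficient is at most a link length divided by $\sqrt T$, and only links meeting $[0,\sqrt T]$ contribute. The mean square is thus at most $CT^{-1/2}$. As $f$ is odd in the momenta, Eq.~(\ref{up}) applies. Together with Eqs.~(\ref{cost}) and (\ref{sum}), and the mirror argument for $a$, it gives
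\begin{equation}
\E\,\lambda\kappa(v_a^2-1)+\E\,\lambda\kappa(v_b^2-1)\le CT^{-1/2}.\label{ends}
\end{equation}

If the origin is passive, we must also carry its energy to the ends of the link. Let $\Sigma$ project on the sites $a,b$, let $e_0$ be the unit vector at the origin, and define
\[
\xi(t)=e^{-(iK+\Sigma)t}e_0,\qquad X=\int_0^\infty\xi\xi^\dagger dt,\qquad\tau=\mathrm{Tr}X.
\]
The integral converges because no eigenvector of $K$ vanishes at $a$. We have $i[K,X]+\Sigma X+X\Sigma=e_0e_0^{\top}$, and the trace gives $2X_{aa}+2X_{bb}=1$. For $B=-2\,\mathrm{Im}X$ the real part reads
\[
\tfrac12[K,B]=e_0e_0^{\top}-\mathrm{Re}(\Sigma X+X\Sigma).
\]
By Eq.~(\ref{fB}),
\[
\Pi Af_B=g:=v_0^2-2X_{aa}v_a^2-2X_{bb}v_b^2 .
\]
Both $Sf_B$ and $(1-\Pi)Af_B$ involve only rows $a$ and $b$ of the Hermitian matrix $X$. The squared norms of these rows add up to $\mathrm{Tr}(\Sigma X^2)\le\tau\,\mathrm{Tr}(\Sigma X)=\tau/2$. Also $\|f_B\|^2\le C\tau^2$. Equation~(\ref{up}) gives $\kappa(g)\le C(\tau+\lambda\tau^2)$, and trivially $\lambda\kappa(g)\le\|g\|^2\le C$. Hence
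\begin{equation}
\lambda\kappa(g)\le C(\tau/T)^s\qquad(0<s\le1).\label{dwell}
\end{equation}

It remains to show that $\E\tau^s\le C$ for $s<\min(\alpha,1)$. Let $n=b-a$ and $\mathcal G=(K-i\Sigma-E)^{-1}$, a symmetric matrix. Plancherel's theorem and the trace identity, applied to any starting site $y$, give
\[
\tau=\frac1{2\pi}\sum_x\int|\mathcal G_{x0}|^2dE,\qquad\int\big(|\mathcal G_{ay}|^2+|\mathcal G_{by}|^2\big)dE=\pi.
\]
Comparison with unit masses shows that the spectrum of $K$ lies inside $I$, at distance at least $c/n^2$ from its ends. So $E\notin I$ contributes at most $Cn^2$ to $\tau$. For $E\in I$ and $x\le y$, solving the resolvent equation from either end gives
\[
|\mathcal G_{xy}|\le C\|M_{(a,x)}\|\,|\mathcal G_{ay}|,\qquad|\mathcal G_{xy}|\le C\|M_{(y,b)}\|\,|\mathcal G_{bx}|,
\]
where the transfer matrices run over the indicated open intervals. We multiply the two bounds and integrate:
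\begin{equation}
\int_I|\mathcal G_{xy}|^2dE\le C\max_{E\in I}\|M_{(a,x)}\|\,\|M_{(y,b)}\|.
\end{equation}
With Hilbert--Schmidt norms, the square of this product is a polynomial in $E$ of degree at most $2n$. By Markov's bound on the derivative of a polynomial, it exceeds half its maximum on an interval of length $c/n^2$. The $s$th power of the maximum is therefore at most $Cn^2\int_I\|M_{(a,x)}\|^s\|M_{(y,b)}\|^sdE$.

The two matrices are independent. For every $\eta>0$, the average of $\tau^s$ over the masses is thus at most $C_\eta n^3[\Lambda(s)+\eta]^n$. The origin lies inside a link of length $n$ with probability at most $n(1-\theta)^n$. Since $(1-\theta)\Lambda(s)<1$, the sum over $n$ converges for small $\eta$. Finally, $v_0^2-1$ is the sum of $g$ and a convex combination of $v_a^2-1$ and $v_b^2-1$. Equations~(\ref{ends}) and (\ref{dwell}) give $\bar\rho_{\rm kin}\le C(T^{-1/2}+T^{-s})$, and (iii) is proved.

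Statement (i) bounds the ratio of the MSD to $t$, but does not show that it converges. We can prove convergence if, in addition, each run of passive sites reverses all its momenta at once, at rate $\gamma$. This move preserves $G$, $Q$ and Eqs.~(\ref{gap}) and (\ref{sum}), so (i) and (ii) still hold. Now $-S\ge2\gamma$ on all functions odd in the momenta, which permits a parity argument of the kind used in Ref.~\cite{BO}. For $\lambda'<\lambda$, split $(\lambda'-A-S)^{-1}J=u_o+u_e$ into odd and even parts. As $J$ is odd, $Au_o=(\lambda'-S)u_e$. With norms taken at $\lambda'$,
\[
\|u_o\|_+^2+\|Au_o\|_-^2=\mathrm{Re}\langle u_o,J\rangle=\kappa_{\lambda'}(J).
\]
Using $u_o$ in Eq.~(\ref{low}) at $\lambda$ gives $\kappa_{\lambda'}(J)\le[1+\lambda/(2\gamma)]\,\kappa_\lambda(J)$.

Take $k=2\pi/N$ and let $N\to\infty$ along any sequence for which $\chi$ and $W$ converge. Such sequences exist, since $|\sqrt{W(t)}-\sqrt{W(t')}|^2\le C_1|t-t'|$. In the limit, the inequality between $\kappa_{\lambda'}$ and $\kappa_\lambda$ forces $\kappa_\lambda(J)\to\kappa_0\ge c_1$ as $\lambda\to0$. The functions $t'\mapsto W(tt')/t$ are locally equicontinuous, and each of their limits as $t\to\infty$ has Laplace transform $2\kappa_0/\lambda^2$. Hence $W(t)/t\to2\kappa_0$. By Eq.~(\ref{comp}), the MSD of this variant is asymptotic to $2Dt$ with $D=\kappa_0/\chi>0$.

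In summary, energy in a disordered anharmonic lattice can diffuse normally while its central peak grows without bound relative to the Gaussian. The two properties come from different parts of the spectrum. A long harmonic run conducts well enough near $E=5/3$ to have a finite mean resistance, while its strongly localized modes have a power-law tail of lifetimes with exponent $\alpha$. The slow components proposed in Ref.~\cite{WZZ} thus follow here from the dynamics. The effect is stronger than the one reported there: for $\theta<\theta_c$ and $\gamma>0$ it excludes any scaling form $\rho\simeq t^{-1/2}\Phi(x/\sqrt t)$ with finite $\Phi(0)$, including Gaussian mixtures with a bounded density of diffusion coefficients.

The results concern the disorder-averaged, time-averaged peak, and they are compatible with a Gaussian bulk away from the origin. The matching upper bound is proved for the kinetic energy only. The noise is needed for normal diffusion, but not for the existence of the anomalous peak. The chain simulated in Ref.~\cite{WZZ} has $\theta=1$ and $\gamma=0$, and our results do not decide whether its non-Gaussian profile is permanent.

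\end{document}
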